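\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Wreath-like products of type $F_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finiteness properties of wreath-like products, the non-split analogues of wreath products. We show that for every recursively presented abelian group $A$ there is an extension $1\to A^{(B)}\to\Gamma\to B\to 1$, with $B$ infinite and permuting the summands regularly, such that $\Gamma$ has type $F_\infty$ and Kazhdan's property (T). For $A\neq 0$ the split extension is not even of type $FP_2$.

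More generally, a recursively presented group with a recursively enumerable abelian normal subgroup $M$ embeds in a Kazhdan group of type $F_\infty$ in which the normal closure of $M$ is the module induced from $M$.

Finally, if a regular wreath-like product as above has type $FP_2$ and $A\ne0$, then $B$ cannot have type $FP_3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about finiteness properties of extensions that have the same kernel as a wreath product but need not split. A group has type $F_m$ if it has a classifying space with finite $m$-skeleton. It has type $FP_m$ if the trivial module $\z$ has a projective resolution that is finitely generated in degrees at most $m$. Type $F_2$ means finite presentability, and $F_m$ implies $FP_m$. The value $m=\infty$ is allowed.

Let a group $B$ act on a non-empty set $X$, and let $H\wr_XB=H^{(X)}\rtimes B$ be the wreath product. Baumslag \cite{Baumslag} proved that if $H\neq1$ and $B$ is infinite and acts regularly, then $H\wr_XB$ is not finitely presented. Cornulier \cite{Cornulier} settled finite presentability for arbitrary actions. Bartholdi, Cornulier and Kochloukova \cite{BCK} showed that, for $H$ with infinite abelianization, type $FP_m$ for $H\wr_XB$ is equivalent to the following condition:
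\begin{itemize}
\item[$(*)$] $H$ and $B$ have type $FP_m$, and for $1\le i\le m$ there are finitely many $B$-orbits in $X^i$, all with stabilizers of type $FP_{m-i}$.
\end{itemize}
For $m=2$ they need only $H\ne1$. The criterion was extended to all infinite $H$ by Fournier-Facio, Kropholler, Lyman and Zaremsky \cite{FKLZ}.

Chifan, Ioana, Osin and Sun \cite{CIOS} define a \emph{wreath-like product} of $H$ and $B$ to be an extension
\[
1\longrightarrow \bigoplus_{x\in X}H_x\longrightarrow\Gamma\stackrel{\varepsilon}{\longrightarrow}B\longrightarrow1
\]
in which $H_x\simeq H$ and $\gamma H_x\gamma^{-1}=H_{\varepsilon(\gamma)x}$. It is \emph{regular} if the action on $X$ is free and transitive. They constructed wreath-like products with property (T), and these gave the first $W^*$-superrigid Kazhdan groups.

There are reasons to expect that $(*)$ remains necessary for wreath-like products. The infinitely many commutation relations between the $H_x$, which are responsible for Baumslag's theorem, hold in $\Gamma$ whether or not it splits. For metabelian groups, finite presentability depends only on the module and not on the extension class \cite{BieriStrebel}. Furthermore, if $H=\z$, $X$ is infinite and $B$ lies in Kropholler's class $\mathbf{H}\mathfrak{F}$, then no wreath-like product has type $FP_\infty$ \cite[Remark~2.1]{FKLZ}. We know of no earlier example of a finitely presented regular wreath-like product with $H\ne1$ and $B$ infinite.

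We show that such groups exist, that they can have type $F_\infty$ and property (T), and that the only restriction on an abelian $H$ is a recursion-theoretic one. Recursively presented groups are not assumed to be finitely generated.

\bigskip
{\bf Theorem A} {\it
For a non-trivial abelian group $A$ the following are equivalent:

1. $A$ is recursively presented;

2. there is a finitely presented regular wreath-like product of $A$ and an infinite group;

3. there is a regular wreath-like product of $A$ and an infinite group that has type $F_\infty$ and property (T).}

\bigskip
For $A=\z$ we get a Kazhdan group of type $F_\infty$ that is an extension of an infinite group $B$ by the free module $\z B$. Theorem A is deduced from a version of Higman's embedding theorem that prescribes the normal closure of an abelian normal subgroup.

\bigskip
{\bf Theorem B} {\it
Let $G$ be a recursively presented group and $M$ a recursively enumerable abelian normal subgroup of $G$. Then $G$ embeds in a group $\Gamma$ of type $F_\infty$ with property (T), in such a way that the normal closure $N$ of $M$ in $\Gamma$ satisfies:

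1. $N$ is abelian, $N\cap G=M$, and $GN$ has infinite index in $\Gamma$;

2. the natural map $\z[\Gamma/N]\otimes_{\z[G/M]}M\to N$ is an isomorphism.}

\bigskip
It follows that each of the requirements in $(*)$ can fail for a wreath-like product of type $F_\infty$; see Section \ref{examples}. If $A$ is finitely generated, the quotient $B$ in Theorem A is finitely presented. The next result shows that it cannot be better than that.

\bigskip
{\bf Theorem C} {\it
Let $\Gamma$ be a regular wreath-like product of a non-trivial abelian group and an infinite group $B$. If $\Gamma$ has type $FP_2$, then $H_2(B,\z)$ or $H_3(B,\z)$ is not finitely generated. In particular $B$ is not of type $FP_3$.}

\bigskip
{\it Remark.} We use as a black box that every finitely presented group embeds in a group of type $F_m$. This was proved by Bartholdi and Mikhailov \cite{BM} for finite $m$ and by OpenAI \cite{OpenAI} for $m=\infty$. Our proofs are written for a fixed $m$ with $2\le m\le\infty$. For $m=2$ they give finitely presented Kazhdan groups without appeal to these two preprints.

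\bigskip
Finiteness will come from an ascending HNN extension whose endomorphism factors through a finite object. This device appears in \cite{BDM}, \cite{FZ}, \cite{BM} and \cite{OpenAI}. The constructions of \cite{BM} and \cite{OpenAI} rest on commuting copies of the given group. That is not an option here, because in Theorem A the centralizer of a non-trivial element of $A$ is exactly the kernel. We use instead a simplex of groups whose local groups meet the normal closure of the given group trivially. Normal closures then become free products of conjugates. This is the Cohen--Lyndon property, which in \cite{CIOS} is obtained from Dehn filling \cite{Sun}. (For Higman embeddings with the weaker congruence extension property, see \cite{Wagner}.) The required self-embedding is supplied by Kleene's recursion theorem. To get property (T), we replace the infinite cyclic group generated by the stable letter with a central extension of $\Sp_6(\z)$.

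\subsection*{Structure of the paper}
Section \ref{prel} contains preliminary lemmas. In Section \ref{transverse} we construct embeddings that factor through finite complexes and control all normal closures. In Section \ref{tower} we iterate them along a partially ordered group. Theorem A and Theorem B are proved in Section \ref{proofs}, and Theorem C in Section \ref{quotient}. Section \ref{examples} gives further examples.

\section{Preliminaries}\label{prel}

We fix $m$ with $2\le m\le\infty$. The normal closure of a subset $S$ is written $\ncl{S}$.

\subsection{Recursive presentations}
An \emph{alphabet} is a decidable subset of $\n$, or a set computably identified with one. A presentation is \emph{recursive} if its set of relators is recursively enumerable (r.e.). An \emph{index} of an r.e.\ set is the code of a program enumerating it. A subgroup of a recursively presented group is r.e.\ if it is generated by a computable sequence of words $w_1,w_2,\dots$. Such a subgroup has a recursive presentation with generators $y_1,y_2,\dots$, whose relators are all the words $v$ with $v(w_1,w_2,\dots)=1$. An index for this presentation can be computed from the given indices.

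\begin{lemma}\label{universal}
There are a group $U$ of type $F_m$, a subgroup $\Lambda\le U$ with property (T), and an algorithm with the following property. Given an index of a recursive presentation $\langle y_1,y_2,\ldots\mid R\rangle$, it lists words $u_1,u_2,\dots$ in the generators of $U$ such that $y_i\mapsto u_i$ is an embedding into $\Lambda$.
\end{lemma}

\begin{proof}
The free product of the groups defined by all indices is recursively presented. The Higman--Neumann--Neumann construction embeds it in a finitely generated recursively presented group, and the images of its generators are computable. By Higman's theorem \cite{Higman}, in the form \cite[Theorem~3]{CK}, every finitely generated recursively presented group embeds in a finitely presented group $\Lambda$ with property (T). Finally $\Lambda$ embeds in a group $U$ of type $F_m$. This is trivial for $m=2$, and it is \cite[Theorem~B]{BM} for $m<\infty$ and \cite[Theorem~1.1]{OpenAI} for $m=\infty$. The last two embeddings are specified by finitely many words.
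\end{proof}

\subsection{Induced pairs}
A \emph{pair} $(K,N)$ is a group $K$ with a normal subgroup $N$. Then $N^{\ab}$ is a $K/N$-module by conjugation. We say that $(K,N)$ is \emph{induced from} a family of morphisms of pairs $(K_i,N_i)\to(K,N)$ if every $K_i/N_i\to K/N$ is injective and the natural map
\[
\bigoplus_i\Ind_{K_i/N_i}^{K/N}N_i^{\ab}\longrightarrow N^{\ab}
\]
is an isomorphism. The following facts are immediate from the standard properties of induction.
\begin{itemize}
\item[(I1)] A member of the family may be replaced by a family from which it is induced. Members with $N_i=1$ may be dropped.
\item[(I2)] The pair $(K,N)$ may be replaced by $(K/[N,N],N^{\ab})$.
\item[(I3)] If the terms of a chain of pairs are compatibly induced from increasing families, then the direct limit is induced from the union of these families.
\item[(I4)] If $N_i$ is abelian, then $K_i\to K$ is injective and $K_i\cap N=N_i$.
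\end{itemize}

\begin{lemma}\label{amalgam}
Let $K=K_1*_PK_2$. For $i=1,2$ let $N_i$ be a normal subgroup of $K_i$ with $N_i\cap P=1$, and put $N=\ncl{N_1\cup N_2}$. Then $(K,N)$ is induced from $(K_1,N_1)$ and $(K_2,N_2)$.
\end{lemma}

\begin{proof}
Write $\bar K=K/N$ and $\bar K_i=K_i/N_i$. Since $P$ embeds in both $\bar K_i$, we have $\bar K=\bar K_1*_P\bar K_2$. So $\bar K_i$ embeds in $\bar K$, $N\cap K_i=N_i$ and $N\cap P=1$. Thus $N$ acts on the Bass--Serre tree of $K$ with trivial edge stabilizers, and the quotient graph is the Bass--Serre tree of $\bar K$. By \cite[I.5.4]{Serre}, $N$ is a free product of conjugates $kN_ik^{-1}$, one for each $i$ and each coset $\bar k\bar K_i$ in $\bar K$. Hence $N^{\ab}$ is the direct sum of the abelianizations of these conjugates. The group $\bar K$ permutes the summands as it permutes the cosets, so the module is induced \cite[III.5.3]{Brown}.
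\end{proof}

\subsection{Ascending HNN extensions}
Let $n\ge2$ be an integer. We say that a homomorphism $f:L\to K$ has \emph{type $F_n$} if there are connected CW complexes $Z$, $Y$ of dimension at most $n$, and maps $Z\to Y\to K(K,1)$, such that:
\begin{itemize}
\item $\pi_1Z=L$ and the universal cover $\widetilde Z$ is $(n-1)$-connected;
\item $Y$ is finite;
\item the composite map induces $f$, up to conjugation.
\end{itemize}
The proof of the next lemma is Mather's trick \cite{Mather}.

\begin{lemma}\label{torus}
Suppose that an injective endomorphism $\varphi$ of $L$ factors as $L\stackrel{f}{\to}K\to L$, where $f$ has type $F_n$. Then the ascending HNN extension $T$ of $L$ defined by $\varphi$ has type $F_n$.
\end{lemma}

\begin{proof}
Let $a:Z\to Y$ be as in the definition. Since $\dim Y\le n$ and $\widetilde Z$ is $(n-1)$-connected, the homomorphism $\pi_1Y\to K\to L$ is induced by a map $b:Y\to Z$. We may take $a$ and $b$ cellular. The map $ba$ induces $\varphi$ up to an inner automorphism, so its mapping torus has fundamental group $T$. As $\varphi$ is injective, the universal cover of this mapping torus is a tree of spaces whose vertex and edge spaces are copies of $\widetilde Z$. It is therefore $(n-1)$-connected.

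The mapping tori of $ba$ and $ab$ are homotopy equivalent, and the second is a finite complex. Attaching cells of dimension greater than $n$ to it gives a $K(T,1)$ with finite $n$-skeleton.
\end{proof}

\section{Transverse extensions}\label{transverse}

Let $L\le K$. We call a subgroup $P\le K$ \emph{transverse} if it meets the normal closure of $L$ in $K$ trivially. We call $K$ a \emph{transverse extension} of $L$ if it is the union of a chain
\[
L=K_0\le K_1\le K_2\le\cdots,\qquad K_{t+1}=K_t*_{P_t}V_t,
\]
where $P_t$ is transverse in $K_t$ and $V_t$ is any group containing $P_t$. Free products are allowed, by taking $P_t=1$.

It is important for Section \ref{tower} that the homomorphism in the following lemma need not be injective.

\begin{lemma}\label{pushout}
Let $K$ be a transverse extension of $L$, let $L\to L'$ be any homomorphism, and let $K'$ be the pushout of $K\leftarrow L\to L'$. Let $M'$ be a normal subgroup of $L'$ and $N'$ its normal closure in $K'$. Then $(K',N')$ is induced from $(L',M')$.
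\end{lemma}

\begin{proof}
Let $K_t'$ be the pushout of $K_t\leftarrow L\to L'$, and let $N_t'$ be the normal closure of $M'$ in $K_t'$. We have $K_t'/\ncl{L'}=K_t/\ncl{L}$, and $P_t$ embeds in this group. Hence $P_t$ embeds in $K'_t$ and meets $N'_t$ trivially. It follows that $K'_{t+1}=K_t'*_{P_t}V_t$. By Lemma \ref{amalgam}, $(K_{t+1}',N_{t+1}')$ is induced from $(K_t',N_t')$. Now use (I1) and (I3).
\end{proof}

Let $L=\langle\mathcal A\mid R\rangle$ and $n\ge2$, and put $I=\{0,\dots,n\}$. Let $C$ be the set of tuples $c=(c_j)_{j\in I}$ of words in $\mathcal A$, and write $\bar c_j$ for the element of $L$ represented by $c_j$. Let $F$ be the free group on letters $s_c$, $c\in C$. Given a group $K\ge L$ and a non-empty subset $J\subseteq I$, define
\begin{equation}\label{PJ}
P_J=\big\langle\, s_c^{-1}gs_d\ :\ c,d\in C,\ g\in L,\ g\bar d_j=\bar c_j\text{ for all }j\in J\,\big\rangle\le K*F .
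\end{equation}
This family is \emph{order-reversing}, that is, $P_J\le P_{J'}$ whenever $J'\subseteq J$.

\begin{lemma}\label{free}
Each $P_J$ is transverse in $K*F$.
\end{lemma}

\begin{proof}
Write $c\sim d$ if some $g\in L$ satisfies $g\bar d_j=\bar c_j$ for all $j\in J$. This is an equivalence relation, and $g$ is unique because $J\ne\emptyset$. Let $c\mapsto c^0$ select one representative in each class. Let $g_c\in L$ satisfy $g_c\bar c_j=\bar c^{\,0}_j$ for $j\in J$, and put $y_c=s_{c^0}^{-1}g_cs_c\in P_J$. Note that $y_{c^0}=1$.

For $c,d,g$ as in \eqref{PJ}, uniqueness gives $g_cg=g_d$, so $s_c^{-1}gs_d=y_c^{-1}y_d$. Hence $P_J$ is generated by the $y_c$ with $c\ne c^0$. The retraction $K*F\to F$ sends these to the elements $s_{c^0}^{-1}s_c$, which form part of a basis of $F$. So the retraction is injective on $P_J$. As it kills $\ncl{L}$, the lemma follows.
\end{proof}

\begin{lemma}\label{enlarge}
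Let $L\le K$, and let $(P_J)$ be any order-reversing family of transverse subgroups of $K$, indexed by the non-empty subsets of $I$. Fix $J_0$ and an embedding $P_{J_0}\le U$, and put $K^+=K*_{P_{J_0}}U$. Define
\[
P_J^+=\langle P_J,U\rangle\ \text{ if }J\subseteq J_0,\qquad P_J^+=P_J\ \text{ otherwise.}
\]
Then $(P_J^+)$ is an order-reversing family of transverse subgroups of $K^+$, and $P^+_{J_0}=U$.
\end{lemma}

\begin{proof}
Only transversality needs proof. Put $\bar K=K/\ncl{L}$. Each $P_J$ embeds in $\bar K$, and $K^+/\ncl{L}=\bar K*_{P_{J_0}}U$. This settles the case $J\not\subseteq J_0$. If $J\subseteq J_0$, then $P_{J_0}\le P_J\le\bar K$. By the normal form theorem the composite
\[
P_J*_{P_{J_0}}U\longrightarrow K^+\longrightarrow\bar K*_{P_{J_0}}U
\]
is injective. The image of the first map is $P_J^+$, which is therefore transverse.
\end{proof}

We come to the main result of this section.

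\begin{proposition}\label{machine}
Let $\mathcal A$ and $\mathcal B$ be disjoint infinite alphabets. From an index of an r.e.\ set $R$ of words in $\mathcal A$, one can compute an index of an r.e.\ set $R^+$ of words in $\mathcal A\cup\mathcal B$ such that the groups
\[
L=\langle\mathcal A\mid R\rangle,\qquad K=\langle\mathcal A\cup\mathcal B\mid R\cup R^+\rangle
\]
have the following properties:

(a) $K$ is a transverse extension of $L$;

(b) the inclusion $L\to K$ has type $F_n$ for every integer $n$ with $2\le n\le m$;

(c) $L\subseteq\Lambda_0\Lambda_1$ for two subgroups $\Lambda_0,\Lambda_1\le K$ isomorphic to $\Lambda$.
\end{proposition}

\begin{proof}
We start from $L$ and carry out one round for each $n=2,3,\dots$. In round $n$ we first take the free product of the current group with the free group $F$ above, and consider the family \eqref{PJ}. It is transverse by Lemma \ref{free}. We then run through the non-empty subsets $J_0\subseteq I$ in order of non-increasing size. For each of them we embed the current group $P_{J_0}$ in a new copy $U_{J_0}$ of $U$ by Lemma \ref{universal}, form the amalgam, and update the family by Lemma \ref{enlarge}.

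A subset treated after $J$ does not contain $J$. So at the end of the round the family is $(U_J)$, and
\begin{equation}\label{UJ}
P_J\le U_J,\qquad U_J\le U_{J'}\ \text{ for }J'\subseteq J,
\end{equation}
where from now on $P_J$ denotes the original subgroup \eqref{PJ}. Let $K$ be the union of the groups obtained in all rounds. Then (a) holds by construction.

The new generators are the letters $s_c$ and the generators of the copies of $U$. They form an infinite alphabet that does not depend on $R$, and we identify it with $\mathcal B$. The condition in \eqref{PJ} is r.e. By induction, at each step we can compute an index for the presentation of the current group, and indices for sequences of words generating the members of the current family. The relators added at that step are those of $U$ and the relators $w_iu_i^{-1}$, where the $w_i$ generate the amalgamated subgroup and the $u_i$ are given by Lemma \ref{universal}. So an index for the set $R^+$ of all added relators is computable.

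To prove (b), consider round $n$. Let $\Delta$ be the simplex with vertex set $I$, and let $J(x)$ be the support of a point $x\in\Delta$. Put
\[
\mathcal X=(K\times\Delta)/\!\sim,\qquad (k,x)\sim(ku,x)\ \text{ for }u\in U_{J(x)}.
\]
By \eqref{UJ} this is a $K$-CW complex. It has one orbit of cells for each $J$, with stabilizer $U_J$.

Let $E$ be the join of $n+1$ copies of the discrete set $L$, indexed by $I$. It is $n$-dimensional and $(n-1)$-connected, and $L$ acts on it freely. Define a map $E\to\mathcal X$ by
\[
\sum_{j\in J(x)}x_jg_j\longmapsto[s_c,x],
\]
where $c\in C$ is any tuple with $\bar c_j=g_j$ for all $j\in J(x)$. If $g\bar d_j=\bar c_j$ for all $j\in J$, then $gs_dU_J=s_cU_J$ by \eqref{PJ} and \eqref{UJ}. Taking $g=1$ shows that the map is well defined, and the general case shows that it is $L$-equivariant. It is continuous, since a single $c$ serves for a whole closed simplex.

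Let $EK$ be a contractible free $K$-CW complex and choose an $L$-map $E\to EK$. We obtain maps
\[
Z=L\backslash E\longrightarrow Y'=K\backslash(EK\times\mathcal X)\longrightarrow K\backslash EK,
\]
whose composite induces the inclusion $L\to K$. The space $Y'$ is connected. It is built by attaching the finitely many pieces $(U_J\backslash EK)\times\Delta_J$ along $(U_J\backslash EK)\times\partial\Delta_J$, where $\Delta_J$ is the face spanned by $J$. Each $U_J$ has type $F_m$, so $Y'$ is homotopy equivalent to a CW complex with finite $m$-skeleton \cite[\S6.1]{Geoghegan}. By cellular approximation, the map from $Z$ factors up to homotopy through the $n$-skeleton $Y$ of that complex. This proves (b).

For (c), consider round $2$. Let $s=s_o$, where $o$ is the tuple of empty words. Given $g\in L$, choose $c$ with $\bar c_0=1$ and $\bar c_1=g$. Then
\[
s^{-1}gs=(s^{-1}s_c)(s_c^{-1}gs)\in P_{\{0\}}P_{\{1\}}.
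\]
By Lemma \ref{universal}, $P_{\{j\}}$ lies in the copy of $\Lambda$ inside $U_{\{j\}}$. Let $\Lambda_j$ be the conjugate of this copy by $s$.
\end{proof}

\section{Towers of transverse extensions}\label{tower}

\subsection{The indexing group}
Let $Q$ be a finitely generated group with solvable word problem. Suppose we are given a central element $z\in Q$, a computable function $h:Q\to\z$ and an integer $D\ge0$ such that, for all $p,q\in Q$,
\begin{equation}\label{qm}
h(1)=0,\qquad h(zq)=h(q)+1,\qquad|h(pq)-h(p)-h(q)|\le D .
\end{equation}
The simplest example is $Q=\z$, and it is enough for everything except property (T).

Write $p<q$ if $h(p^{-1}q)>D$. This relation is decidable and invariant under left multiplication. By \eqref{qm} it is a strict partial order, and
\begin{equation}\label{order}
p<q\ \Longrightarrow\ h(p)<h(q),\qquad\qquad h(q)-h(p)>2D\ \Longrightarrow\ p<q .
\end{equation}
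A \emph{down-set} is a subset $S\subseteq Q$ such that $p<q\in S$ implies $p\in S$. By \eqref{order}, the sets $\{h\le k\}$ are non-empty down-sets, and $h$ is bounded below on the complement of any non-empty down-set. Put
\[
S_0=\{p\in Q:p<1\},\qquad\zeta=z^{D+1}.
\]
Then $qS_0=\{p:p<q\}$ and $1<\zeta$. Therefore
\begin{equation}\label{exhaust}
S_0\cup\{1\}\subseteq\zeta S_0,\qquad\bigcup_{k\ge0}\zeta^kS_0=Q .
\end{equation}

\subsection{A self-referential presentation}
Let $G$ and $M$ be as in Theorem B. We use the alphabet $Q\times\n$, on which $Q$ acts by $q(p,i)=(qp,i)$. Put
\[
\mathcal A=S_0\times\n,\qquad\mathcal B=\{(1,i):i\text{ odd}\},\qquad\mathcal C=\{(1,i):i\text{ even}\}.
\]
Choose a recursive presentation $G=\langle\mathcal C\mid R_G\rangle$, and an r.e.\ set $\mu$ of words in $\mathcal C$ generating $M$.

Let $\rho$ be a set of words in $\mathcal A\cup\mathcal B$. For a down-set $S$, let $\Gamma_S$ be the group with generators $S\times\n$ and the following relators:
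\begin{itemize}
\item the words in $q\rho$ and in $qR_G$, for $q\in S$;
\item the commutators $[u,wvw^{-1}]$, where $u,v\in\bigcup_{q\in S}q\mu$ and $w$ is any word in $S\times\n$.
\end{itemize}
These are words in $S\times\n$ because $S$ is a down-set. Let $N_S$ be the normal closure of $\bigcup_{q\in S}q\mu$ in $\Gamma_S$. It is abelian. For $q\in S$, the letters $q\mathcal C$ define a morphism $(G_q,M_q)\to(\Gamma_S,N_S)$, where $(G_q,M_q)$ is a copy of $(G,M)$.

We now choose $\rho$. Let $R(\rho)$ be the set of relators of $\Gamma_{S_0}$, which is a set of words in $\mathcal A$. From an index $e$ of $\rho$ we can compute an index of $R(\rho)$. From this, Proposition \ref{machine} computes an index $f(e)$ of a set $R(\rho)^+$ of words in $\mathcal A\cup\mathcal B$. The function $f$ is total and computable. By Kleene's recursion theorem \cite[\S11.2]{Rogers}, there is an $e$ such that $e$ and $f(e)$ enumerate the same set. We fix this set $\rho$. Thus the groups
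\begin{equation}\label{fixed}
L=\Gamma_{S_0}=\langle\mathcal A\mid R(\rho)\rangle,\qquad K=\langle\mathcal A\cup\mathcal B\mid R(\rho)\cup\rho\rangle
\end{equation}
satisfy (a), (b) and (c) of Proposition \ref{machine}. Nothing else about $\rho$ will be used.

\begin{lemma}\label{step}
Let $S\subseteq S'$ be non-empty down-sets. Then $(\Gamma_{S'},N_{S'})$ is induced from $(\Gamma_S,N_S)$ and the pairs $(G_q,M_q)$ with $q\in S'\setminus S$.
\end{lemma}

\begin{proof}
Suppose first that $S'\setminus S=\{q\}$. Then $qS_0\subseteq S$. Translation by $q$ sends relators of $\Gamma_{S_0}$ to relators of $\Gamma_S$, so it defines a homomorphism $L\to\Gamma_S$. By \eqref{fixed}, the pushout $K'$ of $K\leftarrow L\to\Gamma_S$ is obtained from $\Gamma_S$ by adding the generators $q\mathcal B$ and the relators $q\rho$. Let $N''$ be the normal closure of $N_S\cup M_q$ in $K'*G_q$. By Lemma \ref{pushout}, Lemma \ref{amalgam} and (I1), the pair $(K'*G_q,N'')$ is induced from $(\Gamma_S,N_S)$ and $(G_q,M_q)$. Comparing presentations gives
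\[
\Gamma_{S'}=(K'*G_q)/[N'',N''],
\]
and we conclude by (I2).

In general, $h$ is bounded below on $S'\setminus S$. So this set has a well-ordering along which $h$ is non-decreasing. By \eqref{order}, the union of $S$ with any initial segment is a down-set. We argue by transfinite induction. At successor steps we use the first case and (I1). At limit steps the pair is the direct limit of the earlier ones, as its presentation shows, and we use (I3).
\end{proof}

By (I4) we may regard $\Gamma_S$ as a subgroup of $\Gamma_Q$, for every non-empty down-set $S$. The presentation of $\Gamma_Q$ is $Q$-invariant, so we can define
\[
\Gamma=\Gamma_Q\rtimes Q,\qquad T=\Gamma_Q\rtimes\langle\zeta\rangle,\qquad N=N_Q .
\]
Here $q\Gamma_Sq^{-1}=\Gamma_{qS}$. The subgroup $N$ is abelian, and it is the normal closure of $M_1$ in $\Gamma$.

\subsection{Properties of $\Gamma$}

\begin{proposition}\label{module}
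The pair $(\Gamma,N)$ is induced from $(G_1,M_1)$.
\end{proposition}

\begin{proof}
Any finite subset of $Q$ is disjoint from some down-set $S=\{h\le k\}$. Apply Lemma \ref{step} to $S\subseteq Q$ for all such $S$. It shows that each $G_q/M_q$ embeds in $\Gamma_Q/N$, and that the natural map
\[
\bigoplus_{q\in Q}W_q\longrightarrow N,\qquad W_q=\Ind_{G_q/M_q}^{\Gamma_Q/N}M_q,
\]
is injective on every finite partial sum. So it is injective. It is surjective because the $M_q$ normally generate $N$ in $\Gamma_Q$. Since $pW_qp^{-1}=W_{pq}$ for $p\in Q$, we get
\[
N=\Ind_{\Gamma_Q/N}^{\Gamma/N}W_1=\Ind_{G_1/M_1}^{\Gamma/N}M_1 .\qedhere
\]
\end{proof}

\begin{proposition}\label{finite}
The group $T$ has type $F_m$.
\end{proposition}

\begin{proof}
By \eqref{exhaust}, $\varphi(g)=\zeta^{-1}g\zeta$ is an injective endomorphism of $L$, and $\Gamma_Q$ is the increasing union of the subgroups $\zeta^kL\zeta^{-k}$. So $T$ is the ascending HNN extension of $L$ defined by $\varphi$. The relators of $K$ in \eqref{fixed} are among those of $\Gamma_{S_0\cup\{1\}}$. Hence $\varphi$ factors as
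\[
L\longrightarrow K\longrightarrow\Gamma_{S_0\cup\{1\}}\le\Gamma_{\zeta S_0}=\zeta L\zeta^{-1}\longrightarrow L .
\]
By Proposition \ref{machine}(b) and Lemma \ref{torus}, $T$ has type $F_n$ for every integer $n$ with $2\le n\le m$.
\end{proof}

\begin{proposition}\label{kazhdan}
If $Q$ has property (T), then so does $\Gamma$.
\end{proposition}

\begin{proof}
Let $\Lambda_0',\Lambda_1'$ be the images in $\Gamma_Q$ of the subgroups $\Lambda_0,\Lambda_1\le K$ from Proposition \ref{machine}(c). They have property (T), and $L\subseteq\Lambda_0'\Lambda_1'$. Every element of $\Gamma_Q$ lies in some $\zeta^kL\zeta^{-k}$, so
\[
\Gamma=Q\,\Lambda_0'\,\Lambda_1'\,Q .
\]
Let $\Gamma$ act by affine isometries on a Hilbert space. Each of the four factors has bounded orbits. By the triangle inequality $\Gamma$ has bounded orbits, so it fixes a point. As $\Gamma$ is countable, it has property (T) by the Delorme--Guichardet theorem \cite[Theorem~2.12.4]{BHV}.
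\end{proof}

We summarize the results of this section.

\begin{theorem}\label{general}
Let $G,M$ be as in Theorem B, and let $Q,z,h,D$ be as in \eqref{qm}. There is a group $\Gamma\ge G$ such that $N=\ncl{M}$ satisfies conclusions 1 and 2 of Theorem B, and such that:

(a) $\Gamma$ has a normal subgroup $T$ of type $F_m$ with $\Gamma/T\simeq Q/\langle z^{D+1}\rangle$;

(b) $\Gamma$ has property (T) if $Q$ does.
\end{theorem}

\begin{proof}
Identify $G$ with $G_1$, using Proposition \ref{module} and (I4). This gives conclusions 1 and 2; the index of $GN$ is infinite because $GN\le\Gamma_Q$ and $Q$ is infinite. The subgroup $T$ is normal because $\zeta$ is central in $Q$. Now apply Propositions \ref{finite} and \ref{kazhdan}.
\end{proof}

\section{Wreath-like products: proofs of Theorem A and Theorem B}\label{proofs}

\begin{lemma}\label{meyer}
There are $Q,z,h,D$ as in \eqref{qm} such that $Q$ has property (T) and $Q/\langle z\rangle$ has type $F_\infty$.
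\end{lemma}

\begin{proof}
Let $\tau$ be Meyer's signature cocycle on $\Sp_6(\z)$; see \cite{Meyer} and \cite{BCRR}. It is a normalized integer-valued $2$-cocycle. The value $\tau(\alpha,\beta)$ is the signature of an explicit rational symmetric bilinear form on a subspace of $\mathbb Q^{12}$. So $\tau$ is computable and $|\tau|\le12$. Since surface bundles with fibre of genus $3$ and non-zero signature exist \cite{Meyer}, the class of $\tau$ defines a non-zero map $H_2(\Sp_6(\z),\z)\to\z$.

Let $Q$ be the set $\z\times\Sp_6(\z)$ with the multiplication
\[
(k,\alpha)(l,\beta)=(k+l+\tau(\alpha,\beta),\alpha\beta).
\]
It is a finitely generated group with solvable word problem. Condition \eqref{qm} holds with $z=(1,\mathrm{Id})$, $h(k,\alpha)=k$ and $D=12$. The quotient $Q/\langle z\rangle=\Sp_6(\z)$ is perfect, has property (T), and has type $F_\infty$ \cite{BorelSerre}. The exact sequence
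\[
H_2(\Sp_6(\z),\z)\longrightarrow\z\longrightarrow Q^{\ab}\longrightarrow0
\]
shows that $Q^{\ab}$ is finite. A central extension of a Kazhdan group is Kazhdan if its abelianization is finite \cite[Theorem~1.7.11]{BHV}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem \ref{general} with $m=\infty$ and with $Q$ from Lemma \ref{meyer}. The group $\Gamma/T$ is an extension of $\Sp_6(\z)$ by a finite cyclic group. Since type $F_\infty$ is closed under extensions \cite[\S7.2]{Geoghegan}, both $\Gamma/T$ and $\Gamma$ have type $F_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume 1, and apply Theorem B with $G=M=A$. Then $B=\Gamma/N$ is infinite and $N\simeq\z B\otimes_\z A$ as a $B$-module. This says that $\Gamma$ is a regular wreath-like product of $A$ and $B$, so 3 holds. Clearly 3 implies 2.

Assume 2. Let $\Gamma$ be the finitely presented group in question, and let $N=\bigoplus_{b\in B}A_b$ be its kernel. Since the action is regular and $N$ is abelian, $N$ is the centralizer in $\Gamma$ of any non-trivial element of $A_1$. So the set of words representing elements of $N$ is r.e. The same then holds for $[\Gamma,N]$. Hence $A\simeq N/[\Gamma,N]$ is recursively presented.
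\end{proof}

\section{The quotient group: a proof of Theorem C}\label{quotient}

In this section homology has integer coefficients unless others are indicated.

\begin{lemma}\label{squares}
A finitely generated infinite group has infinitely many elements $g$ with $g^2\ne1$.
\end{lemma}

\begin{proof}
Suppose not, and let $a,b$ be any two elements. There is an $x$ such that $x$, $ax$, $bx$ and $abx$ all have trivial square. Then conjugation by $x$ inverts $a$, $b$ and $ab$, so $a$ and $b$ commute. Thus the group is abelian. Being finitely generated and infinite, it contains $\z$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $N=\bigoplus_{b\in B}A_b$ be the kernel. Suppose that $H_2(B)$ and $H_3(B)$ are finitely generated. As $\Gamma$ has type $FP_2$, the groups $B$, $H_1(\Gamma)$ and $H_2(\Gamma)$ are finitely generated too. Consider the spectral sequence
\[
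E^2_{p,q}=H_p(B,H_q(N))\Longrightarrow H_{p+q}(\Gamma).
\]
The module $N$ is induced from the trivial group, so $E^2_{0,1}=A$ and $E^2_{p,1}=0$ for $p>0$. The exact sequence $H_2(B)\to A\to H_1(\Gamma)$ shows that $A$ is finitely generated. Hence $A\otimes A\ne0$.

The only possibly non-zero differential into the position $(0,2)$ comes from a subgroup of $H_3(B)$, and its cokernel embeds in $H_2(\Gamma)$. So $E^2_{0,2}=H_0(B,\wedge^2N)$ is finitely generated. On the other hand,
\[
\wedge^2N=\bigoplus_{b}\wedge^2A_b\ \oplus\bigoplus_{\{b,b'\}}A_b\otimes A_{b'},
\]
where the last sum runs over the two-element subsets of $B$. If $g^2\ne1$, the subset $\{1,g\}$ has trivial stabilizer, so its orbit contributes a direct summand $A\otimes A$ to $H_0(B,\wedge^2N)$. The subsets $\{1,g\}$ and $\{1,g'\}$ lie in the same orbit only if $g'=g^{\pm1}$. By Lemma \ref{squares} there are infinitely many such summands, a contradiction.
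\end{proof}

\section{Examples}\label{examples}

We first check that no part of $(*)$ is necessary for a wreath-like product to have type $F_\infty$. In Theorem A there are infinitely many orbits on $X^2$. If $A$ is free abelian of infinite rank, then $A$ is not finitely generated, and the exact sequence $H_2(B)\to A\to H_1(\Gamma)$ shows that $B$ is not of type $FP_2$. The same group $\Gamma$ is a wreath-like product of $\z$ and $B$ with infinitely many orbits on $X$. The stabilizers can also be prescribed.

\begin{corollary}
Let $A$ and $S$ be recursively presented groups, with $A$ abelian. There is a Kazhdan group of type $F_\infty$ that is a wreath-like product of $A$ and a group $B$, where $B$ acts transitively on an infinite set with stabilizers isomorphic to $S$.
\end{corollary}

\begin{proof}
Apply Theorem B with $G=A\times S$ and $M=A$. Then $N\simeq A^{(B/S)}$.
\end{proof}

Changing $Q$ gives every finite finiteness length as well.

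\begin{corollary}
Let $A$ be a recursively presented abelian group and $k\ge1$. There is a regular wreath-like product of $A$ and an infinite group that has property (T) and type $F_k$, but is not of type $FP_{k+1}$.
\end{corollary}

\begin{proof}
The group $\Theta=\SL_{k+2}(\mathbb F_2[t])$ has property (T) and solvable word problem. It has type $F_k$ \cite{BKW} but not $FP_{k+1}$ \cite{BW}. Let $Q$ be as in Lemma \ref{meyer}. Apply Theorem \ref{general} with $m=\infty$ and $G=M=A$ to the group $Q\times\Theta$, with $h$ depending only on the first coordinate. We get a Kazhdan regular wreath-like product $\Gamma$, with a normal subgroup $T$ of type $F_\infty$ such that $\Gamma/T\simeq Q/\langle z^{D+1}\rangle\times\Theta$. So $\Gamma$ has type $F_k$. Type $FP_{k+1}$ passes to quotients by normal subgroups of type $FP_\infty$ \cite[Prop.~2.7]{Bieri}. If $\Gamma$ had type $FP_{k+1}$, then so would $\Gamma/T$, and hence $\Theta$.
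\end{proof}

{\it Remark.} We do not know whether Theorem A has an analogue for non-abelian $H$. Let $\Gamma$ be a finitely presented regular wreath-like product of a finitely generated non-abelian group $H$ and a group $B$. Then $B$ is finitely presented, and $\varepsilon(\gamma)\ne1$ exactly when $\gamma H_1\gamma^{-1}$ commutes with $H_1$. This is an r.e.\ condition, so $B$ has solvable word problem. The quotients $B$ constructed here contain $U$, and hence every recursively presented group.

\end{document}
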